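# The relativistic Euler equations with vacuum: the sharp range of vacuum rates, and global solutions without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeFloch and Ukai proved local existence for the relativistic Euler equations with vacuum, for Sobolev data with speed below a threshold. We prove local existence and uniqueness for data that are only Lipschitz at the vacuum. The gas domain is an arbitrary open set, the speed is only required to stay away from the speed of light, and the pressure law is general. This covers sound speeds vanishing like any power $\alpha\ge1$ of the distance to the vacuum. We show that the range is sharp: apart from the physical vacuum rate $\alpha=1/2$, no other power admits a solution with Lipschitz velocity. Finally, if the gas is dilute and its free motion is dispersive, the solution is global and the density decays exactly like $t^{-n}$. No symmetry is assumed, and all dimensions and all adiabatic exponents $\gamma>1$ are covered.

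## 1. Introduction

### 1.1. Setting

Fix $n\ge1$, a real number $s>n/2+1$, and the speed of light $1/\epsilon$. The Newtonian case $\epsilon=0$ is allowed. With $\Gamma=(1-\epsilon^2|u|^2)^{-1/2}$ and $q=\rho+\epsilon^2p$, the Euler equations are

$$
\partial_t(q\Gamma^2-\epsilon^2p)+\operatorname{div}(q\Gamma^2u)=0,\qquad
\partial_t(q\Gamma^2u)+\operatorname{div}(q\Gamma^2u\otimes u)+\nabla p=0. \tag{1}
$$

The pressure $p(\rho)$ is continuous on $[0,\rho_*)$, with $p(0)=0$. For $\rho>0$ it is smooth and satisfies $p'>0$ and $\epsilon^2p'\le1$. The sound speed is $c=\sqrt{p'}$. As in [LU], we assume that the Makino variable

$$w=\int_0^\rho \frac cq\,d\rho\in[0,w_*)$$

is finite, and we regard $c$ as a function of $w$. The unknown $W=(w,u)$ takes values in $\mathcal U=[0,w_*)\times\{\epsilon|u|<1\}$. Given data $W_0=(w_0,u_0)$, we write

$$\Omega=\{w_0>0\},\qquad d=\operatorname{dist}(\cdot,\Omega^c),\qquad D=\partial_t+u\cdot\nabla .$$

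The particle path starting at $y$ is denoted $X(t,y)$. We use two hypotheses on the pressure:

* **(H1)** $c^{(k)}(w)=O(w^{1-k})$ as $w\downarrow0$, for every $k\ge0$.
* **(H2)** $\liminf_{w\downarrow0}c'(w)>0$.

The case $k=0$ of (H1) is the growth condition of [LU]. For $p=\rho^\gamma$ with $\gamma>1$ we have $c'=\frac{\gamma-1}2(1+\epsilon^2c^2/\gamma)$. So $c$ is smooth up to $w=0$, and both hypotheses hold.

More generally, both hold if $\liminf\rho p''/p'>0$ and $\rho^kp^{(k+1)}=O(p')$ for all $k$, as $\rho\downarrow0$. Indeed, $c'=qp''/(2p')$, so $c\asymp w$. Since $c\,\partial_w=q\,\partial_\rho$, every $(c\,\partial_w)^kc'$ is bounded, and by induction so is $c^kc^{(k+1)}$. Examples are $\rho^{\gamma_1}+\rho^{\gamma_2}$ and $\rho^\gamma|\log\rho|$, with exponents larger than $1$. For these laws $c(w)$ is in general not smooth at $0$.

### 1.2. Previous results

**Local existence.** LeFloch and Ukai [LU, Theorem 4.1] extended the Newtonian theory of Makino, Ukai and Kawashima [MUK] to (1). Their data lie in the uniformly local space $H^s_{ul}$, and the speed is below a threshold depending on the maximal density. Symmetrizations without such a threshold are known from work of Rendall [Re] and Brauer–Karp [BK] on the Einstein–Euler system, so removing the threshold alone would not be new.

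These proofs use Sobolev regularity of the Makino variable across the vacuum, and a symmetric system whose principal coefficients are smooth in that variable. For a smooth domain, $d^\alpha$ belongs to $H^s$ only if $\alpha>s-1/2$, which forces $\alpha>(n+1)/2$. Integer $\alpha$ can also be reached by continuing smooth data through a smooth boundary.

**Other vacuum rates.** For the one-dimensional Newtonian equations, Liu and Yang [LY] treated $c\sim d$. Jang and Masmoudi [JM] studied well- and ill-posedness for $c\sim d^\alpha$, and conjectured that for some ranges of $\alpha$ the boundary behaviour changes instantly. See [JLM] for a recent account. The physical vacuum $\alpha=1/2$ is locally well posed for (1) with $p=\rho^\gamma$, by Disconzi, Ifrim and Tataru [DIT]. The contrast between $c\lesssim d$ and $c\asymp d^{1/2}$ is discussed in [IT, Se2].

**Global existence.** For $\epsilon=0$ and $p=\rho^\gamma$, global expanding solutions are due to Serre [Se1] and Grassin [Gr] in the Makino class. With a physical vacuum they are due to Hadžić–Jang [HJ] and Shkoller–Sideris [SS].

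For $\epsilon>0$, the best result I know for a regular gas surrounded by vacuum is that of Disconzi, Hu and Luo [DHL]. They construct global **spherically symmetric** solutions with small density and a physical vacuum, for $n=3$ and $1<\gamma\le5/3$. Grassin's hypothesis cannot be carried over unchanged to $\epsilon>0$, because it forces $u_0$ to be unbounded.

### 1.3. Results

A *Lipschitz solution* is a map $W$ with the following properties. On each strip $[0,T']\times\mathbb R^n$ in its domain, it is Lipschitz and has range in a compact subset of $\mathcal U$. It solves (1) a.e. in $\{w>0\}$. By Lemma 2 below, it is then a distributional solution of (1) in the whole space.

Following [MUK, LU], we call the solution *tame* if also $Du=0$ a.e. on $\{w=0\}$. The initial velocity is prescribed on $\mathbb R^n$ for tame solutions, and only on $\Omega$ otherwise.

Let $\mathbb B$ be the unit ball.

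**Definition.** We write $W_0\in\mathcal X^s$ if there are a compact set $\mathcal K\subset\mathcal U$ and numbers $K,\lambda>0$ such that $W_0:\mathbb R^n\to\mathcal K$ is $K$-Lipschitz and

$$\big\|(\nabla W_0)\big(y+\lambda w_0(y)\,\cdot\big)\big\|_{H^{s-1}(\mathbb B)}\le K\qquad\text{for all }y\in\Omega. \tag{2}$$

We call $\mathcal K,K,\lambda$ the *parameters* of $W_0$. Constants may always depend on $n,s,\epsilon$ and $p$.

By Lemma 3, $\mathcal X^s$ contains all $H^s_{ul}$ data with range in a compact subset of $\mathcal U$. It also contains all Lipschitz data with such a range that satisfy $|\nabla^kW_0|\le Cd^{1-k}$ in $\Omega$ for $1\le k\le\lceil s\rceil$. For example, $\Omega$ may be any bounded open set and $w_0$ a small multiple of $\tilde d^{\,\alpha}$, where $\alpha\ge1$ and $\tilde d\asymp d$ is the regularized distance [St, Ch. VI].

**Theorem 1 (local existence).** *Assume (H1), and let $W_0\in\mathcal X^s$.*

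1. *There is a tame solution on $[0,T]$, where $T>0$ depends only on the parameters. It is $C^1$ in $\{w>0\}$, and $W(t)\in\mathcal X^s$ with parameters independent of $t$.*
2. *It is the only tame solution. Every Lipschitz solution with these data has the same $w$, and the same $u$ on $\{w>0\}$.*
3. *Suppose that $c$ is smooth up to $w=0$ and that $W_0\in H^s_{ul}$. Then $W\in L^\infty_tH^s_{ul}\cap C_tH^s_{loc}\cap C^1_tH^{s-1}_{loc}$ on every interval $[0,T']$ on which the tame solution exists.*

The next theorem is stated in terms of the enthalpy $h=\int_0^wc\,dw$. We put $h_0=h(w_0)$.

**Theorem 2 (no other rates occur).** *Assume (H1). Let $W$ be continuous on $[0,T]\times\mathbb R^n$, with range in a compact subset of $\mathcal U$. Suppose that $W$ is a $C^1$ solution of (1) in $\{w>0\}$ and that $\sup_t\operatorname{Lip}u(t,\cdot)<\infty$. Let $y_0\in\partial\Omega$.*

1. *We have $h_0(y)\le C|y-y_0|$ for all $y$.*
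2. *Suppose that $\Omega$ contains an open truncated cone with vertex $y_0$ in which $h_0(y)=o(|y-y_0|)$. Then the particle $y_0$ moves with constant velocity, and $h_0(y)\le C|y-y_0|^2$ for all $y$.*

*In particular, if (H2) also holds and $c(w_0)\asymp d^\alpha$ near $\partial\Omega\neq\emptyset$, then $\alpha=1/2$ or $\alpha\ge1$.*

Both alternatives occur, by [DIT] and Theorem 1. Theorem 2 does not exclude solutions whose velocity gradient is unbounded as $t\downarrow0$.

**Theorem 3 (global existence).** *Assume (H1) and (H2). Let $(w_0,u_0)\in\mathcal X^s$, and suppose that for some $\kappa>0$*

$$|y-y'+t(u_0(y)-u_0(y'))|\ge\kappa(1+t)|y-y'|\qquad(y,y'\in\Omega,\ t\ge0). \tag{3}$$

*There is $\delta_0>0$, depending only on $\kappa$ and the parameters, such that the following holds for $0<\delta\le\delta_0$.*

1. *The data $(\delta w_0,u_0)$ have a Lipschitz solution on $[0,\infty)$. It is $C^1$ in $\{w>0\}$ and belongs to $\mathcal X^s$ at each time. The function $w$, and $u$ on $\{w>0\}$, are unique.*
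2. *There are $\beta>0$, a bi-Lipschitz map $u_\infty$ on $\Omega$, and a function $\varrho_\infty\asymp1$ such that, at the point $(t,X(t,y))$ and uniformly in $y\in\Omega$,*
$$|u-u_\infty(y)|+|(1+t)\nabla u-I|+(1+t)|\nabla w|+\Big|\frac{(1+t)^n\rho}{\rho(0,y)}-\varrho_\infty(y)\Big|\le\frac C{(1+t)^\beta}.$$
3. *A global tame solution exists if and only if*
$$\sup_{0\le t\le T'}\ \operatorname*{ess\,sup}_{y\notin\Omega}\,|(I+t\nabla u_0(y))^{-1}|<\infty\qquad\text{for all }T'<\infty. \tag{4}$$

Condition (3) involves only the velocity of the gas, and it forces $\Omega$ to be bounded. It holds if $u_0$ is strongly monotone on $\Omega$. It also holds if $u_0=b+Ay$ on $\Omega$, where $A$ has no eigenvalue in $(-\infty,0]$. It is stable under perturbations with small Lipschitz constant.

For example, take $p=\rho^\gamma$ with any $\gamma>1$, any $0\le w_0\in C_c^\infty$, and $u_0=\upsilon x/\sqrt{1+|x|^2}$ with any $0<\upsilon<1/\epsilon$. Then (3) and (4) hold. For small $\delta$, Theorems 1 and 3 give a $C^\infty$ solution that stays in $H^s_{ul}$ for all time.

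To my knowledge, Theorems 1 and 2 are new for $n\ge2$ even when $\epsilon=0$. Theorem 3 appears to be the first global existence theorem for regular multidimensional relativistic flows surrounded by vacuum that assumes no symmetry. For $\epsilon=0$ it extends the Serre–Grassin theory to Lipschitz vacuum profiles and general pressure laws. It does not cover the physical vacuum, so it does not contain [DHL].

**Remark.** The Sobolev hypothesis in [LU] is stated for $\rho_0$, but it has to be read as a hypothesis on $w_0$, as in the proof given there. Indeed, let $p=\rho^{4/3}$ and let $\rho_0$ be smooth, equal to $|x|^2$ near $0$. Then $h_0\asymp|x|^{2/3}$, which Theorem 2(1) excludes.

**Method.** We solve the equations separately near each gas particle $y$, at a scale proportional to $w_0(y)$. After rescaling, each of these problems is free of vacuum, and its estimates do not depend on $y$. For Theorem 3 we use the idea of Serre and Grassin that expansion acts as damping. In comoving coordinates, sound then travels only a short distance in infinite time. Thus the global problem also localizes, and the local solutions can be glued along particle paths.

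## 2. Preliminaries

### 2.1. A symmetric form

Let $G=\Gamma^2I+\epsilon^2\Gamma^4u\otimes u$, so that $Gu=\Gamma^4u$. Put

$$S(c,u)=\begin{pmatrix}1&\epsilon^2c\Gamma^2u^T\\ \epsilon^2c\Gamma^2u&G\end{pmatrix},\qquad J(\zeta)=\begin{pmatrix}0&\zeta^T\\ \zeta&0\end{pmatrix}.$$

**Lemma 1.** *The matrix $S$ is positive definite on $\mathcal U$. Where $w>0$, the system (1) is equivalent to*

$$S\,DW+c\,J(\nabla)W=0. \tag{5}$$

*Proof.* The matrix $G$ is positive definite, and its Schur complement in $S$ is $1-\epsilon^4c^2|u|^2>0$.

Subtracting $u$ times the first equation from the second shows that (1) is equivalent to

$$D(q\Gamma^2)+q\Gamma^2\operatorname{div}u=\epsilon^2\partial_tp,\qquad q\Gamma^2Du+\nabla p+\epsilon^2u\,\partial_tp=0 .$$

The scalar product of the second equation with $u$ gives $\partial_tp=\Gamma^2(Dp+q\Gamma^2u\cdot Du)$. Substitute this identity in both equations, and use $D\Gamma=\epsilon^2\Gamma^3u\cdot Du$. The result is

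$$D\rho+q(\epsilon^2\Gamma^2u\cdot Du+\operatorname{div}u)=0,\qquad qG\,Du+\epsilon^2\Gamma^2u\,Dp+\nabla p=0. \tag{6}$$

The scalar product of the last equation with $u$ gives the same identity for $\partial_tp$, so this step is reversible. Since $d\rho=q\,dw/c$ and $dp=qc\,dw$, the system (6) is (5). ∎

### 2.2. Standard tools

We use the classical theory of systems

$$\partial_\tau V+\sum_jB^j\partial_jV=F,\qquad \xi\in\mathbb R^n,$$

that have a *symmetrizer*. This is a bounded, uniformly positive definite symmetric matrix $\Sigma$ such that every $\Sigma B^j$ is symmetric. See [Ka], [KP] and [Ta, Chs. 13, 16].

For $f=f_\infty+f_1$ with $f_\infty$ constant, put $\|f\|_*=|f_\infty|+\|f_1\|_{H^s}$. Then $\|fg\|_*\le C\|f\|_*\|g\|_*$. We also use the Moser estimates

$$\|fg\|_{H^s}\le C(\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}),\qquad \|\Phi(f)\|_{H^s}\le C\|f\|_{H^s}.$$

In the second, $\Phi$ is smooth with $\Phi(0)=0$, and $C$ depends on $\|f\|_\infty$ and on bounds for finitely many derivatives of $\Phi$.

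**Fact A (existence).** Let $B^j,F,\Sigma$ be smooth functions of $(\tau,\xi,V)$, for $(\tau,V)$ in an open set. Suppose that for large $|\xi|$ they are independent of $\xi$ and $F(\tau,\xi,0)=0$. Data $V_0\in H^s$ whose range is compactly contained in the admissible set have a unique local solution in $C_\tau H^s\cap C^1_\tau H^{s-1}$.

The existence time and an $H^s$ bound depend only on $\|V_0\|_{H^s}$ and on bounds for $\Sigma^{-1}$ and finitely many derivatives of the coefficients, on a neighbourhood of fixed size of the range of $V_0$. The solution continues as long as its $H^s$ norm is bounded and $(\tau,V)$ stays in a compact part of the admissible set.

**Fact B (energy estimate).** Let $V,F\in C_\tau H^s$, let $B=(B^j)$ be continuous in $\tau$ for the norm $\|\cdot\|_*$, and let $\Sigma$ be Lipschitz. Put $\Lambda=(1-\Delta)^{1/2}$ and $E^2=\int\Sigma\Lambda^sV\cdot\Lambda^sV$. Then

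$$
\begin{aligned}
\frac{d}{d\tau}E^2\le{}&2\int\Sigma\Lambda^sF\cdot\Lambda^sV+C\|B\|_*\|\nabla V\|_\infty\|V\|_{H^s}\\
&+C\Big(\big\|\partial_\tau\Sigma+\textstyle\sum_j\partial_j(\Sigma B^j)\big\|_\infty+\|\nabla B\|_\infty\Big)\|V\|_{H^s}^2 .
\end{aligned}
$$

**Fact C (domain of dependence).** Let $B^j,\Sigma,Q$ be Lipschitz, with $|\partial_\tau Q+\sum B^j\partial_jQ|\le C|Q|$ a.e. Let $\sigma(\tau)$ bound the moduli of the eigenvalues of $\sum\nu_jB^j$ for $|\nu|=1$. Then, on bounded time intervals,

$$\|Q(\tau)\|_{L^2(|\xi|<R-\int_0^\tau\sigma)}\le C'\|Q(0)\|_{L^2(|\xi|<R)} .$$

The hypotheses are needed only for $|\xi|<R$.

### 2.3. Two lemmas

**Lemma 2.** *Let $W$ be a Lipschitz solution, and assume (H1).*

1. *The set $\{w>0\}$ is the union of the particle paths starting in $\Omega$.*
2. *If $W$ is tame and $y\notin\Omega$, then $W(t,X(t,y))=W_0(y)$.*
3. *$W$ solves (1) in distributions on the whole space.*

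*Proof.* By (5), $|DW|\le Cw$ a.e. on $\{w>0\}$. Also $\nabla_{t,x}w=0$ a.e. on $\{w=0\}$. So $|Dw|\le Cw$ a.e., and $|DW|\le Cw$ a.e. if $W$ is tame. The flow is bi-Lipschitz. These inequalities therefore hold along almost every path, and by continuity they hold in integrated form along every path. Gronwall's inequality gives 1 and 2.

For 3, the space-time flux in (1) is $q\Gamma^2(1,u)\otimes(1,u)+O(p)$. Multiply a test function by $\zeta(w/\omega)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The error is supported in $\{w\le2\omega\}$ and is bounded there by $C\omega^{-1}(q|Dw|+p)$. Since $p\le C\rho w^2$, it tends uniformly to $0$ as $\omega\to0$. ∎

A tame solution satisfies (5) a.e. in the whole strip. By (H1), the coefficients of (5) are locally Lipschitz in $W\in\mathcal U$. Fact C therefore shows that the solutions in Theorem 1 depend Lipschitz-continuously on the data in $L^2_{loc}$, for fixed parameters.

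**Lemma 3.** *Let $0<\mu<\min(1,s-1-n/2)$. For $0<\omega\le1$,*

$$\|f(\omega\,\cdot)-f(0)\|_{H^{s-1}(\mathbb B)}\le C\omega^\mu\|f\|_{H^{s-1}(\mathbb B)} .$$

*Proof.* Extend $f$ to $\mathbb R^n$, and split it as $f_{lo}+f_{hi}$ at frequency $1/\omega$. By scaling and Sobolev embedding,

$$\|f_{hi}(\omega\,\cdot)\|_{H^{s-1}}+|f_{hi}(0)|\le C\omega^{s-1-n/2}\|f\|_{H^{s-1}}.$$

For every $k\ge1$,

$$\|\nabla^k[f_{lo}(\omega\,\cdot)]\|_\infty\le C\int_{\omega|\zeta|\le1}(\omega|\zeta|)^\mu|\hat f(\zeta)|\,d\zeta\le C\omega^\mu\|f\|_{H^{s-1}} .$$

This controls $f_{lo}(\omega\,\cdot)-f_{lo}(0)$ in every $C^k(\mathbb B)$. ∎

## 3. The solution near one particle

Fix $y\in\Omega$ and put $b=u_0(y)$. Choose $r>0$ and a matrix $A$ such that $M(t)=I+tA$ is invertible for $t\ge0$. Define

$$\tau=\log(1+t),\qquad N=(1+t)M^{-1},\qquad\theta=\operatorname{tr}(AN),\qquad c_r(z)=c(rz)/r .$$

By (H1), as long as $rz$ stays in a fixed compact subset of $[0,w_*)$,

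$$|c_r^{(k)}(z)|\le C_kz^{1-k}\qquad\text{uniformly in }r. \tag{7}$$

Let $m(\tau)$ solve $\dot m=-\theta c_r(m)$ with $m(0)=w_0(y)/r$. Introduce $V(\tau,\xi)=(\phi,v)$ by

$$x=y+tb+rM\xi,\qquad w=r(m+\phi),\qquad u=b+r(A\xi+v). \tag{8}$$

Then

$$(1+t)D=\partial_\tau+(Nv)\cdot\nabla_\xi,\qquad \nabla_xW=\big[(0,A)+\nabla_\xi V\big]M^{-1}. \tag{9}$$

Let $e_0=(1,0)\in\mathbb R^{1+n}$. Since $S(0,u)^{-1}e_0=e_0$, we can write $S(c,u)^{-1}e_0=e_0+c\,g(c,u)$ with $g$ smooth. Fix $\chi\in C_c^\infty$ with $\chi=1$ on $\mathbb B$. Multiply (5) by $(1+t)r^{-1}S^{-1}$ and use (9). For $\xi\in\mathbb B$ we obtain

$$\partial_\tau V+(Nv)\cdot\nabla V+\mathsf c\,\Sigma^{-1}J(N^T\nabla)V+\big(\theta[\mathsf c-c_r(m)],\ ANv\big)=-\theta r\chi\,\mathsf c^2g . \tag{10}$$

Here $\mathsf c=c_r(m+\phi)$, while $\Sigma$ and $g$ denote $S$ and $g$ evaluated at $\big(r\mathsf c,\ b+r(\chi A\xi+v)\big)$.

We solve (10) on all of $\mathbb R^n$. Its coefficient matrices are

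$$B^j=(Nv)_jI+\mathsf c\,\Sigma^{-1}J(N^Te_j),$$

and $\Sigma$ is a symmetrizer. Put

$$\sigma(\tau)=\sup_{\xi,\ |\nu|=1}\Big(|Nv|+\big|\textstyle\sum_j\nu_jB^j\big|\Big).$$

On $\mathbb B$ the data are $V_0(\xi)=r^{-1}(W_0(y+r\xi)-W_0(y))-(0,A\xi)$. Since $V_0(0)=0$, we may extend them to $\mathbb R^n$ with

$$\|V_0\|_{H^s}\le C\big\|(\nabla W_0)(y+r\,\cdot)-(0,A)\big\|_{H^{s-1}(\mathbb B)}. \tag{11}$$

In the next two lemmas, all constants are independent of $y$.

**Lemma 4 (short time).** *Under the hypotheses of Theorem 1, take $A=0$ and $r=\lambda'w_0(y)$. There are $\lambda',T,C>0$, depending only on the parameters, such that (10) has a solution for $0\le t\le T$ with*

$$\|V\|_{H^s}\le C,\qquad|\phi|\le m/2,\qquad\int\sigma\,d\tau\le1/8 .$$

*The values of $W$ in (8) lie in a fixed compact subset of $\mathcal U$.*

*Proof.* Here $\theta=0$, $N=e^\tau I$ and $m\equiv1/\lambda'$. By (2), (11) and Lemma 3, $\|V_0\|_{H^s}$ is bounded independently of $\lambda'\le\lambda$. Hence $\|V_0\|_\infty\le R_0/2$ for a fixed $R_0>0$.

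Choose $\lambda'$ so small that $\lambda'R_0\le1/2$, and that $W_0(y)+rV$ lies in a fixed compact subset of $\mathcal U$ whenever $|V|\le R_0$. By (7), on $\{|V|\le R_0,\ \tau\le1\}$ the coefficients, $\Sigma^{\pm1}$, and each of their derivatives are bounded independently of $y$. Apply Fact A. Then decrease $T$ so that $|V|\le R_0$ and $\int\sigma\le1/8$. ∎

Under (H2), fix $a,w_1>0$ with $c'\ge a$ on $(0,w_1]$. Put $\beta=\frac12\min(1,na)$.

**Lemma 5 (all time).** *Under the hypotheses of Theorem 3, apply the construction to the data $(\delta w_0,u_0)$, with*

$$A=\nabla u_0(y),\qquad r=\delta w_0(y)/\eta .$$

*For every sufficiently small $\eta>0$ there is $\delta_0>0$ such that, for $\delta\le\delta_0$, the solution of (10) is global and*

$$0<m\le C\eta e^{-2\beta\tau},\qquad\|V\|_{H^s}\le C\eta^2e^{-\beta\tau},\qquad|\phi|\le C\eta m,\qquad\int_0^\infty\sigma\,d\tau\le\frac18. \tag{12}$$

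*The constant $C$ does not depend on $\eta$ or $\delta$.*

*Proof.* **Step 1: the data and the background.** We have $m(0)=\eta$. By (2), (11) and Lemma 3 with $\omega=\delta/(\eta\lambda)$,

$$\|V_0\|_{H^s}\le C(\delta+\omega^\mu).$$

Choose $\delta_0$ so small that $\omega\le1$, $r\le\eta$ and $\|V_0\|_{H^s}\le\eta^2$.

Letting $y'\to y$ in (3) gives $|N|\le1/\kappa$. Moreover,

$$AN-I=e^{-\tau}(A-I)N=O(e^{-\tau}),\qquad\theta=n+O(e^{-\tau}). \tag{13}$$

While $rm\le w_1$, we have $am\le c_r(m)\le Cm$, and therefore

$$-Cm\le\dot m\le-(na-Ce^{-\tau})m .$$

For small $\eta$, it follows that $m$ is global and satisfies the first bound in (12).

Now work on the maximal interval on which

$$\|V\|_{H^s}\le\eta,\qquad\|\phi\|_\infty\le\eta^{1/2}m. \tag{14}$$

For small $\eta$, both inequalities are strict at $\tau=0$.

**Step 2: the sound speed.** Write

$$\mathsf c=c_r(m)+c_r'(m)\phi+\phi\,\Phi(\phi/m),\qquad\Phi(z)=\int_0^1\big[c_r'(m+\vartheta mz)-c_r'(m)\big]\,d\vartheta .$$

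We have $\Phi(0)=0$. By (7), each derivative of $\Phi$ is bounded on $|z|\le1/2$, uniformly in $r$ and $m$. The Moser estimates give

$$\|\phi\,\Phi(\phi/m)\|_{H^s}\le C\frac{\|\phi\|_\infty}m\|\phi\|_{H^s}\le C\eta^{1/2}\|\phi\|_{H^s}. \tag{15}$$

Note that no bound on $\|\phi\|_{H^s}/m$ is used.

It follows that $\|\mathsf c\|_*\le C(m+\|V\|_{H^s})$, and then that $\|\Sigma^{\pm1}\|_*+\|g\|_*\le C$. Hence

$$\sigma+\|B\|_*\le C(m+\|V\|_{H^s})\le C\eta. \tag{16}$$

By (10), $|\partial_\tau V|\le C$. Since $r\le\eta$, the definition of $\Sigma$ gives

$$\Sigma=\operatorname{diag}(1,G(b))+O(\eta),\qquad|\nabla_{\tau,\xi}\Sigma|\le C\eta. \tag{17}$$

**Step 3: energy decay.** Write (10) as $\partial_\tau V+\sum B^j\partial_jV=-LV+F_1$, where

$$L=\operatorname{diag}(\theta c_r'(m),AN),\qquad F_1=-\theta\phi\,\Phi(\phi/m)e_0-\theta r\chi\,\mathsf c^2g .$$

By (14), (15) and the bound on $m$,

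$$\|F_1\|_{H^s}\le C\eta^{1/2}\|V\|_{H^s}+C\eta^3e^{-2\beta\tau}.$$

The matrix $L$ does not depend on $\xi$, so it commutes with $\Lambda^s$. By (13),

$$L=\operatorname{diag}(nc_r'(m),I)+O(e^{-\tau}),\qquad a\le c_r'(m)\le C .$$

Together with (17), this gives

$$\Sigma LY\cdot Y\ge(2\beta-C\eta-Ce^{-\tau})\,\Sigma Y\cdot Y\qquad\text{for all }Y\in\mathbb R^{1+n}.$$

Fact B, (16) and (17) now yield

$$\frac d{d\tau}E^2\le-(4\beta-C\eta^{1/2}-Ce^{-\tau})E^2+C\eta^3e^{-2\beta\tau}E .$$

Here $E\asymp\|V\|_{H^s}$ and $E(0)\le C\eta^2$. If $C\eta^{1/2}\le2\beta$, Gronwall's inequality gives $\|V\|_{H^s}\le C\eta^2e^{-\beta\tau}$.

**Step 4: the ratio $\phi/m$.** Let $\mathcal D=\partial_\tau+(Nv)\cdot\nabla$. The first component of (10) gives

$$\mathcal D(m+\phi)=-c_r(m+\phi)\big[\theta+O(|\nabla V|+r\mathsf c)\big].$$

Since $\dot m=-\theta c_r(m)$, the terms $\theta$ cancel in

$$\mathcal D\int_m^{m+\phi}\frac{dz}{c_r(z)}=O(|\nabla V|+r\mathsf c)=O(\eta^2e^{-\beta\tau}).$$

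Because $c_r(z)\asymp z$, the modulus of this integral is comparable to $|\phi|/m$. Initially it is $O(\eta)$. Integrating along the flow of $Nv$ gives $|\phi|\le C\eta m$.

For small $\eta$, Steps 3 and 4 strictly improve (14). By Fact A the solution is global. The bound on $\int\sigma$ follows from (16). ∎

## 4. Gluing

We treat both constructions together. The time interval $\mathcal I$ is $[0,T]$ in the case of Lemma 4, and $[0,\infty)$ in the case of Lemma 5. In the second case $W_0$ stands for $(\delta w_0,u_0)$. In both cases $r,b,A$ depend continuously on $y\in\Omega$, because (2) implies $W_0\in C^1(\Omega)$.

Define the tubes

$$\mathcal T_y(R)=\{(t,\ y+tb+rM(t)\xi):t\in\mathcal I,\ |\xi|<R\}.$$

Formula (8) defines a $C^1$ solution $W^y$ of (5) on $\mathcal T_y(1)$. It has $w>0$ and equals $W_0$ at $t=0$.

**Lemma 6.** *Let $T'\in\mathcal I$. Let $\tilde W$ be Lipschitz on $\mathcal T_y(1/2)\cap\{t\le T'\}$, with range in a compact subset of $\mathcal U$. Suppose that it solves (5) a.e. where $\tilde w>0$ and equals $W_0$ at $t=0$. Then $\tilde W=W^y$ on $\mathcal T_y(1/4)\cap\{t\le T'\}$.*

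*Proof.* Put $Q=\tilde W-W^y$. With coefficients evaluated at $W^y$, we claim that

$$|\partial_tQ+u\cdot\nabla Q+cS^{-1}J(\nabla)Q|\le C|Q|\quad\text{a.e.},$$

where $C$ may depend on $y$, $T'$ and $\tilde W$. Where $\tilde w>0$, this follows by subtracting the equations. Where $\tilde w=0$, the left side is bounded, while $|Q|$ is at least the positive infimum of $w^y$ on the truncated tube.

In the coordinates $(\tau,\xi)$, the operator on the left is $e^{-\tau}(\partial_\tau+\sum B^j\partial_j)$. Since $\int\sigma\le1/8$, Fact C proves the lemma. ∎

Let $\Xi(\tau,\xi)$ be the flow of $Nv$. Then $|\Xi-\xi|\le1/8$. Also $|\nabla\Xi|\le C$, because $\int\|N\nabla v\|_\infty\,d\tau\le C$. For $y'=y+r\xi$ with $|\xi|<1/8$, the particle path of $W^y$ and the value of $W^y$ along it are

$$X^y(t,y')=y+tb+rM\,\Xi,\qquad Z^y(t,y')=(rm,\ b+rA\,\Xi)+rV(\tau,\Xi). \tag{18}$$

This path stays in $\mathcal T_y(1/4)$. Define

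$$
\big(X,Z\big)(t,y)=\begin{cases}\big(X^y(t,y),\ Z^y(t,y)\big),&y\in\Omega,\\ \big(y+tu_0(y),\ W_0(y)\big),&y\notin\Omega .\end{cases}
$$

Write $Z=(Z_w,Z_u)$. Then $\partial_tX=Z_u$.

**Compatibility.** Fix $y\in\Omega$ and $T'\in\mathcal I$. For $y'$ close to $y$, the closure of $\mathcal T_y(1/2)\cap\{t\le T'\}$ lies in $\mathcal T_{y'}(1)$. Lemma 6 gives $W^{y'}=W^y$ on $\mathcal T_y(1/4)\cap\{t\le T'\}$. By uniqueness for ODEs,

$$(X,Z)=(X^y,Z^y)\quad\text{on }[0,T']\times\{\text{a neighbourhood of }y\}. \tag{19}$$

**Lipschitz bounds.** By (18) and (19), $Z$ is $C^1$ on $\mathcal I\times\Omega$, with

$$|Z(t,y)-W_0(y)|\le Cr(y),\qquad\nabla_yZ=\big[(0,A)+\nabla V(\tau,\Xi)\big]\nabla\Xi\,\Big|_{\xi=0}. \tag{20}$$

Thus $\nabla_yZ$ is bounded. So is $\partial_tZ=DW^y$, by (5) and (9).

Since $r(y)$ is a constant multiple of $w_0(y)$, the function $Z-W_0$ is continuous on $\mathcal I\times\mathbb R^n$. It vanishes for $y\notin\Omega$ and has bounded gradient for $y\in\Omega$. Integrating along segments shows that it is Lipschitz, with the same bound. Hence $Z$ is Lipschitz on $\mathcal I\times\mathbb R^n$. No regularity of $\partial\Omega$ is used.

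**The Eulerian solution.** Suppose that $X(t,\cdot)$ is injective on $\Omega$ for every $t$. Put

$$W(t,X(t,y))=Z(t,y). \tag{21}$$

By (19), the map $(t,y)\mapsto(t,X)$ is a local diffeomorphism on $\mathcal I\times\Omega$. Its image $\mathcal G$ is therefore relatively open, and $W=W^y$ near $(t,X(t,y))$. So $W$ is a $C^1$ solution in $\mathcal G$.

Suppose moreover that $X(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$, locally uniformly in $t$. Then (21), used for all $y\in\mathbb R^n$, defines a Lipschitz solution. It is tame, because $\partial_tZ=0$ for $y\notin\Omega$.

**Uniqueness.** Let $\tilde W$ be any Lipschitz solution with data $W_0$. By Lemma 6,

$$\tilde W=W^y\quad\text{on }\mathcal T_y(1/4),\ \text{for every }y\in\Omega. \tag{22}$$

So its particle path from $y\in\Omega$ is $X(\cdot,y)$, and $\tilde W=Z$ along this path. By Lemma 2(1), these paths fill $\{\tilde w>0\}$. If $\tilde W$ is tame, Lemma 2(2) determines it elsewhere.

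**Persistence of $\mathcal X^s$.** The section of $\mathcal T_y(1/4)$ at time $t$ contains the ball with centre $X(t,y)$ and radius $r/(8|M^{-1}|)$. By (22), (9) and the $H^s$ bound on $V$, the restriction of $\nabla\tilde W(t)$ to this ball, rescaled to $\mathbb B$, is bounded in $H^{s-1}(\mathbb B)$. The bound is uniform in $y$ and locally uniform in $t$. Since $\tilde w(t,X(t,y))\le Cr$, Lemma 3 gives (2) at time $t$, with locally uniform parameters.

## 5. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Use Lemma 4. Since $Z$ is Lipschitz, $\operatorname{Lip}(X(t,\cdot)-\mathrm{id})\le Ct$. Decrease $T$ so that $CT\le1/2$. Then $X(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$, and Section 4 proves parts 1 and 2.

For part 3, extend $c$ smoothly to $w<0$. Then (5) is a smooth symmetrizable system $\partial_tW+\sum\mathsf B^j(W)\partial_jW=0$ on a neighbourhood of the convex set $\mathcal U$, which contains $0$. Let $W$ be tame on $[0,T']$.

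Let $\chi_z,\tilde\chi_z$ be the translates by $z$ of two fixed cutoffs with values in $[0,1]$. We choose them so that $\chi_z=1$ on $z+2\mathbb B$ and $\tilde\chi_z=1$ on $\operatorname{supp}\chi_z$.

Suppose that $W(t_0)\in H^s_{ul}$. Apply Fact A to the data $\chi_zW(t_0)$, and compare the result with $W$ by Fact C. This shows that $W$ has the stated regularity for a further time, which is bounded below in terms of $\|W(t_0)\|_{H^s_{ul}}$. It remains to bound this norm.

The function $\chi_zW$ solves

$$\partial_t(\chi_zW)+\sum_j\mathsf B^j(\tilde\chi_zW)\,\partial_j(\chi_zW)=\sum_j(\partial_j\chi_z)\,\mathsf B^j(\tilde\chi_zW)\,\tilde\chi_zW .$$

Since $W$ is Lipschitz on the strip, Fact B and the Moser estimates give

$$\|\chi_zW(t)\|_{H^s}^2\le C\|W_0\|_{H^s_{ul}}^2+C\int_0^t\|W\|^2_{H^s_{ul}}\,dt'.$$

Take the supremum over $z$ and apply Gronwall's inequality. ∎

### Proof of Theorem 3

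**Part 1.** Use Lemma 5. By (12), $|\nabla\Xi-I|\le C\eta^2$. Hence (20) gives $|\nabla_y(Z_u-u_0)|\le C\eta^2$ in $\Omega$. Fix $\eta$ so small that this bound is at most $\kappa/2$. As in Section 4, $Z_u(t,\cdot)-u_0$ is then $\kappa/2$-Lipschitz on $\mathbb R^n$. Integrating in time and using (3), we obtain

$$|X(t,y)-X(t,y')|\ge\tfrac\kappa2(1+t)|y-y'|\qquad(y,y'\in\overline\Omega,\ t\ge0). \tag{23}$$

So (21), for $y\in\overline\Omega$, defines a Lipschitz map $W$ on $\overline{\mathcal G}$. It solves (1) in $\mathcal G$, and $w=0$ on $\overline{\mathcal G}\setminus\mathcal G$.

Extend $w$ by zero. Extend $u$ to a Lipschitz map on $[0,\infty)\times\mathbb R^n$, and compose it with the projection onto the closed ball of radius $\sup_{\mathcal G}|u|<1/\epsilon$. The result is a global Lipschitz solution. Uniqueness and persistence of $\mathcal X^s$ were proved in Section 4.

**Part 2.** The bounds on $\nabla u$ and $\nabla w$ follow from (9), (12) and (13).

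Since $|\partial_\tau\Xi|\le Ce^{-\beta\tau}$, the point $\Xi(\tau,0)$ converges at this rate to a limit $\Xi_\infty$. By (18), $Z_u$ converges at the same rate to $u_\infty=b+rA\Xi_\infty$. This map is Lipschitz in $y$ because $Z$ is. Since $X/t\to u_\infty$, (23) shows that it is bi-Lipschitz.

We have $w\le C(1+t)^{-2\beta}$, $q/\rho=1+O(w^2)$ and $|Du|\le Cw|\nabla W|$. The first equation in (6) therefore gives

$$D\log\big((1+t)^n\rho\big)=\frac n{1+t}-\frac q\rho\big(\operatorname{div}u+\epsilon^2\Gamma^2u\cdot Du\big)=O\big((1+t)^{-1-\beta}\big).$$

Integrating along particle paths proves the assertion about $\rho$.

**Part 3.** If a global tame solution exists, its flow is bi-Lipschitz, locally uniformly in $t$. By Lemma 2(2), the gradient of the flow equals $I+t\nabla u_0$ a.e. on $\Omega^c$. This proves (4).

Conversely, assume (4) and fix $T'$. We have $\nabla X=I+t\nabla u_0$ a.e. on $\Omega^c$. Together with (23), this gives $|(\nabla X(t,\cdot))^{-1}|\le C_{T'}$ a.e. on $\mathbb R^n$, for $t\le T'$.

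Consequently, if $X(t_0,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$ for some $t_0\le T'$, its inverse is $C_{T'}$-Lipschitz. Since

$$\operatorname{Lip}\big(X(t,\cdot)-X(t_0,\cdot)\big)\le C|t-t_0|,$$

the map $X(t,\cdot)$ is also such a homeomorphism whenever $CC_{T'}|t-t_0|\le1/2$. Starting from $t_0=0$, we reach $T'$ in finitely many steps. By Section 4, (21) defines a global tame solution. ∎

## 6. Proof of Theorem 2

The flow $X$ of $u$ is bi-Lipschitz in $y$, and $\partial_tX$ is Lipschitz in $y$, uniformly on $[0,T]$.

**Step 1: the enthalpy along paths.** Let $\ell(w)$ be a primitive of $1/c$. The first equation of (5) reads

$$D(\ell+\log\Gamma)=-\operatorname{div}u .$$

So $\ell$ changes by a bounded amount along any path segment in $\{w>0\}$. Since $c\le Cw$, we have $\ell\to-\infty$ as $w\to0$. Hence no path enters or leaves $\{w>0\}$.

Moreover, $c^2=\int_0^w2cc'\,dw\le Ch$, so $d(\log h)/d\ell=c^2/h$ is bounded. Therefore

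$$h(t,X(t,y))\asymp h_0(y).$$

**Step 2: the momentum equation averaged in time.** Since $D(\Gamma u)=G\,Du/\Gamma$, the second equation of (5) can be put in the standard form (compare [DIT])

$$D\big(e^{\epsilon^2h}\Gamma u\big)+\Gamma^{-1}e^{\epsilon^2h}\nabla h=0 .$$

Define, with the right sides evaluated at $(t,X(t,y))$,

$$P(t,y)=e^{\epsilon^2h}\Gamma u,\qquad H(t,y)=\Gamma^{-1}\int_0^he^{\epsilon^2z}\,dz .$$

Then $H\asymp h_0(y)$. Since $\nabla\Gamma^{-1}$ is bounded, we have

$$\nabla_yH=-(\nabla X)^T\partial_tP+O(h_0)\qquad(y\in\Omega).$$

Let $\psi$ be Lipschitz on $[0,T]$ with $\psi(0)=\psi(T)=0$. Put $H_\psi(y)=\int_0^T\psi H\,dt$. This function is continuous and vanishes outside $\Omega$. Integration by parts gives, with constants depending on $\psi$,

$$\nabla H_\psi=\int_0^T\partial_t\big(\psi(\nabla X)^T\big)P\,dt+O(h_0)\qquad\text{in }\Omega. \tag{24}$$

The right side is bounded, so $H_\psi$ is Lipschitz on $\mathbb R^n$. For $\psi=t(T-t)$ we have $H_\psi\asymp h_0$. This proves part 1.

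Put $P_0(t)=P(t,y_0)$. Part 1 and the Lipschitz bound on $u$ give $|P(t,y)-P_0(t)|\le C|y-y_0|$. So (24) becomes

$$\nabla H_\psi(y)=\int_0^T\partial_t\big(\psi(\nabla X)^T\big)P_0\,dt+O(|y-y_0|)\qquad(y\in\Omega). \tag{25}$$

**Step 3: the particle $y_0$ does not accelerate.** Let $y_0+\mathcal V$ be the truncated cone in part 2. For $0<r\le1$ put

$$Y_r(t,\xi)=r^{-1}\big(X(t,y_0+r\xi)-X(t,y_0)\big).$$

For $\xi\in\mathcal V$, integrate (25) along the segment from $y_0$ to $y_0+r\xi$ and divide by $r$. By the hypothesis on $h_0$,

$$\int_0^T\partial_t\big(\psi Y_r(t,\xi)\big)\cdot P_0\,dt=r^{-1}H_\psi(y_0+r\xi)+O(r)\longrightarrow0\qquad(r\to0).$$

The maps $Y_r(t,\cdot)$ are uniformly bi-Lipschitz and vanish at $0$, and $|\partial_tY_r|\le C|\xi|$. Along a sequence $r\to0$, they converge locally uniformly to a map $Y$ with the same properties. For each $\xi$, the time derivatives converge weak-$*$ in $L^\infty(0,T)$. Hence

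$$\int_0^T\partial_t\big(\psi Y(t,\xi)\big)\cdot P_0\,dt=0\qquad\text{for all }\xi\in\mathcal V\text{ and all admissible }\psi. \tag{26}$$

Fix $t_0\in(0,T)$. The set $Y(t_0,\mathcal V)$ has positive measure, so it contains a basis $Y(t_0,\xi_1),\dots,Y(t_0,\xi_n)$ of $\mathbb R^n$. The vectors $Y(t,\xi_i)$ remain a basis for $t$ near $t_0$.

Thus every smooth vector function $\Psi(t)$ supported near $t_0$ can be written as $\sum_i\psi_i(t)Y(t,\xi_i)$, with admissible $\psi_i$. By (26), $\int\Psi'\cdot P_0\,dt=0$. It follows that the continuous function $P_0=(\Gamma u)(t,X(t,y_0))$ is constant. Since $u\mapsto\Gamma u$ is injective, the particle $y_0$ has constant velocity.

**Step 4: conclusion.** Because $P_0$ is constant, the integral in (25) vanishes. So $|\nabla H_\psi|\le C|y-y_0|$ in $\Omega$, while $H_\psi=0$ outside $\Omega$. Take $\psi=t(T-t)$ and integrate along the segment from $y_0$ to $y$. This gives $h_0(y)\le C|y-y_0|^2$ and proves part 2.

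Finally, assume (H2) and $c(w_0)\asymp d^\alpha$. Then $h_0\asymp d^{2\alpha}$ near $\partial\Omega$. Choose $y_1\in\Omega$, and let $y_0$ be a point of $\partial\Omega$ nearest to it. The open ball with centre $y_1$ and radius $|y_1-y_0|$ lies in $\Omega$ and contains a truncated cone with vertex $y_0$. We have $d(y)\le|y-y_0|$ everywhere, with equality on the segment $[y_0,y_1]$. Part 1 therefore forces $\alpha\ge1/2$. If $\alpha>1/2$, part 2 applies and forces $\alpha\ge1$. ∎
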